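# A maximum-principle proof of long-time Ricci flow existence under integral curvature pinching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chau and Martens proved long-time existence, curvature decay and convergence for the Ricci flow of a complete metric of bounded curvature whose $L^{n/2}$ curvature norm is small relative to its Sobolev constant. We give a short proof with better constants. If $f$ solves the heat equation along the flow, the inequality $9n|\mathrm{Rm}|\le \Delta f-|\nabla f|^2$ is preserved, and it forces $\Delta f\le 9n/(4t)$. Both facts follow from the scalar maximum principle. The Sobolev inequality is used only at time zero.

## 1. Introduction

Throughout, $M$ is connected, $n=\dim M\ge3$, and $2^*=2n/(n-2)$. The norms $\|\cdot\|_p$ refer to the initial metric $g$.

**Theorem A.** *Let $(M,g)$ be complete with bounded curvature. Suppose that*
$$\|\phi\|_{2^*}^2\le C_g\|\nabla\phi\|_2^2\quad\text{for all }\phi\in C_c^\infty(M), \tag{1}$$
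$$C_g\,\|\mathrm{Rm}_g\|_{n/2}<\frac1{9n}. \tag{2}$$
*Then the complete Ricci flow $g(t)$ with $g(0)=g$ exists for all $t\ge0$, and:*

* **(a)** $\sup_M|\mathrm{Rm}|(\cdot,t)\le 1/(4t)$ *for all* $t>0$.
* **(b)** $t\sup_M|\mathrm{Rm}|(\cdot,t)\to0$ *as* $t\to\infty$.
* **(c)** *If $|\mathrm{Rm}_g|\in L^p$ for some $p<n/2$, then $g(t)$ converges locally smoothly to a complete flat metric $g(\infty)$ with Euclidean volume growth, and $(M,g(\infty))$ is isometric to $\mathbb R^n$.*

### Previous results

E. Chen [5] proved a theorem of this kind for asymptotically flat manifolds. Theorem A is the main theorem of Chau and Martens [3, Theorem 1.2], with improved constants. They have $(5e)^{n/2}/t$ in (a). Their threshold in (2) is $1/(40nL(n))$, where $L(n)>1$ is an explicit constant of order $n$. Building on their theorem, Huang and Peng [11] showed that $M$ is diffeomorphic to $\mathbb R^n$ without the $L^p$ assumption.

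The proof in [3] has four main steps:

1. Show that $\int|\mathrm{Rm}|^{n/2}$ cannot jump.
2. Propagate a logarithmic Sobolev inequality by Perelman's entropy, and convert it into a Sobolev inequality at each time.
3. Prove the monotonicity of several $L^q$ curvature norms.
4. Apply Moser iteration.

Local versions, and versions allowing unbounded curvature under other hypotheses, appear in [2, 4, 13, 15]. They also rest on entropy and on propagating the $L^{n/2}$ norm; see the account in [4].

### What is new

The proof below uses none of these four steps, and no blow-up or continuity argument. They are replaced by one pointwise estimate, Proposition 2. Besides improving the constants, it gives the following result, which appears to be new.

**Theorem B.** *Let $(M,g)$ be complete with bounded curvature. Suppose that for some $\kappa<1/(9n)$,*
$$\int_M|\mathrm{Rm}_g|\,\phi^2\le\kappa\int_M|\nabla\phi|^2\quad\text{for all }\phi\in C_c^\infty(M). \tag{3}$$
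*Then the Ricci flow exists for all time and $|\mathrm{Rm}|\le1/(4t)$.*

By Hölder's inequality, (1) and (2) imply (3). Inequality (3) survives, with the same $\kappa$, taking a product with a complete flat manifold. So Theorem B also covers collapsed metrics and metrics with $\mathrm{Rm}\notin L^{n/2}$. Section 6 recovers the Huang–Peng theorem as well. We do not treat unbounded curvature.

Several ingredients are borrowed. Up to normalization and a scalar curvature term, $\Delta f-|\nabla f|^2$ is Perelman's weighted scalar curvature, whose evolution under the forward heat flow appears in Streets [18]. The bound on $\Delta f$ is in the style of Li and Yau [14]. The initial function is constructed as in Fischer-Colbrie and Schoen [9]. The new point is that this quantity is a barrier for the full curvature tensor.

## 2. Standard facts

Write $\Box=\partial_t-\Delta_{g(t)}$ and $u=|\mathrm{Rm}|$ for the full tensor norm, so that $|\mathrm{Ric}|\le\sqrt n\,u$.

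**The flow** [6, 8, 17]. A complete metric of bounded curvature has a unique maximal complete Ricci flow with curvature bounded on compact time intervals. If the maximal time is finite, the curvature is unbounded. If $u\le1/(4t)$ for all $t>0$, Shi's estimates give
$$|\nabla^k\mathrm{Rm}|\le C(n,k)\,t^{-1-k/2}. \tag{4}$$
The standard inequality $\Box u^2\le-2|\nabla\mathrm{Rm}|^2+16u^3$ and Kato's inequality give
$$\Box u\le8u^2\quad\text{weakly}. \tag{5}$$
(Compute with $(u^2+\sigma)^{1/2}$ and let $\sigma\downarrow0$.) Integrating $\partial_tg=-2\mathrm{Ric}$ gives
$$\Lambda(t)^{-2}g\le g(t)\le\Lambda(t)^2g,\qquad \Lambda(t)=\exp\Big(\sqrt n\,\sup_x\int_0^tu(x,\tau)\,d\tau\Big). \tag{6}$$

**Volume** [1]. Inequality (1) implies that, for some $c>0$,
$$\mathrm{Vol}_g\,B_g(x,r)\ge cr^n\quad\text{for all }x\in M,\ r>0. \tag{7}$$

**Linear theory.** We use the usual local Harnack, $W^{2,p}$ and Schauder estimates [10]. They enter only qualitatively: their constants affect neither (2) nor (a).

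**The heat equation.** Under Ricci flow, $\partial_t\Delta=2\langle\mathrm{Ric},\nabla^2\,\cdot\,\rangle$ on functions. Together with Bochner's formula, this shows that $\Box f=0$ implies
$$\Box\Delta f=2\langle\mathrm{Ric},\nabla^2f\rangle,\qquad \Box|\nabla f|^2=-2|\nabla^2f|^2. \tag{8}$$

Fix $o\in M$ and $\alpha\in(0,1)$, and put $d=d_g(o,\cdot)$. Call a function or tensor $S$ on $M\times[0,T]$ *tame* if
$$\int_0^T\!\!\int_M|S|^2e^{-ad}\,dV_t\,dt<\infty\quad\text{for some }a>0.$$
On a complete flow of bounded curvature, bounded functions are tame by volume comparison.

**Lemma 1.** *Let $g(t)$, $0\le t\le T$, be a complete Ricci flow with bounded curvature on a noncompact manifold.*

*(i) Let $v$ be tame, continuous, and locally Lipschitz for $t>0$. Suppose that $\Box v\le bv$ weakly, where $b$ is continuous and bounded above. If $v\le0$ at $t=0$, then $v\le0$ for all $t$.*

*(ii) Let $\psi\in C^{2,\alpha}_{\rm loc}(M)$ have bounded gradient. There is a tame solution of $\Box f=0$, $f(\cdot,0)=\psi$, with $\nabla f$ bounded and $\nabla^2f$ tame. It is smooth for $t>0$, and $f,\nabla f,\nabla^2f$ are continuous up to $t=0$.*

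This is standard, and the appendix gives a proof. We call $f$ the *heat flow* of $\psi$. By (i), it is unique, depends linearly on $\psi$, and satisfies $|f|\le\sup|\psi|$.

## 3. The main estimate

Put $P[f]=\Delta f-|\nabla f|^2$.

**Proposition 2.** *Let $g(t)$ and $f$ be as in Lemma 1, and suppose that $9n\,u\le P[f]$ at $t=0$. Then for $0<t\le T$,*
$$9n\,u\;\le\;P[f]\;\le\;\partial_tf\;\le\;\frac{9n}{4t},\qquad\text{and}\qquad\Box P[f]\ge0. \tag{9}$$

*Proof.* Let $P=P[f]$, $Q=\Delta f+|\nabla f|^2$ and $H=|\nabla^2f|$, so that $(\Delta f)^2\le nH^2$. Both $P$ and $Q$ are tame. By (8),
$$\Box P=2H^2+2\langle\mathrm{Ric},\nabla^2f\rangle,\qquad \Box Q=-2H^2+2\langle\mathrm{Ric},\nabla^2f\rangle. \tag{10}$$

*Lower bound.* We have $\Box P\ge H^2-|\mathrm{Ric}|^2\ge(\Delta f)^2/n-nu^2$. Using (5), then $x^2-y^2\le2x(x-y)$, and then $\Delta f\ge P$, we get
$$\Box(9nu-P)\le73n\,u^2-\frac{(\Delta f)^2}{n}\le\frac{(9nu)^2-(\Delta f)^2}{n}\le18u\,(9nu-P).$$
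Lemma 1(i) gives $9nu\le P$.

*Upper bound.* The lower bound has two consequences:
$$|\nabla f|^2\le\Delta f,\qquad |\mathrm{Ric}|\le\sqrt n\,u\le\frac{\Delta f}{9\sqrt n}\le\frac H9.$$
The first gives $0\le Q\le2\Delta f$. The second, inserted in (10), gives $\Box P\ge0$ and
$$\Box Q\le-\frac{16}9H^2\le-\frac{16}{9n}(\Delta f)^2\le-\frac4{9n}Q^2.$$
Hence $v=tQ-9n/4$ satisfies $\Box v\le-\frac4{9n}Q\,v$, and Lemma 1(i) gives $v\le0$. Finally, $P\le\Delta f=\partial_tf\le Q$. ∎

## 4. The initial function

This section concerns only the fixed metric $g$.

**Lemma 3.** *Let $(M,g)$ be complete and noncompact with bounded curvature. Let $W\ge0$ be bounded and locally Lipschitz. Suppose that for some $\theta<1$,*
$$\int W\phi^2\le\theta\int|\nabla\phi|^2\quad\text{for all }\phi\in C_c^\infty(M). \tag{11}$$

*(i) There is $\psi\in C^{2,\alpha}_{\rm loc}(M)$ with bounded gradient and $P[\psi]=W$.*

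*(ii) If (1) holds and $W\in L^p$ for some $p<n/2$, then $\psi$ can be chosen to tend to $0$ at infinity.*

Under (1), condition (11) holds whenever $C_g\|W\|_{n/2}<1$.

*Proof.* (i) The substitution $\psi=-\log h$ turns $P[\psi]=W$ into the linear equation $\Delta h+Wh=0$.

Exhaust $M$ by smooth connected precompact domains $\Omega_j\ni o$. By (11) and the Lax–Milgram theorem, there is $w_j\in H^1_0(\Omega_j)$ with
$$-\Delta w_j=W(1+w_j). \tag{12}$$
Testing with the negative part of $w_j$ shows that $w_j\ge0$. Put $h_j=1+w_j$. By the Harnack and Schauder estimates, a subsequence of $h_j/h_j(o)$ converges to a positive solution $h\in C^{2,\alpha}_{\rm loc}(M)$ of $\Delta h+Wh=0$.

Since the curvature is bounded, each metric $\exp_x^*g$ has harmonic coordinates on a ball of uniform size about the origin, with uniformly elliptic and uniformly $C^{1,\alpha}$ coefficients [12]. Since $W$ is bounded, the interior $W^{2,p}$ estimate and Harnack's inequality in these coordinates give $|\nabla h|(x)\le Ch(x)$, with $C$ independent of $x$. Thus $\nabla\psi$ is bounded.

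(ii) As $W$ is bounded, we may increase $p$ so that $\beta:=2^*(1-1/p)$ lies in $[1,2)$. Put $m=1/(2-\beta)\ge1$, so that $m\beta=2m-1$. For $s\ge0$ define
$$G(s)=\min(s^m,s),\qquad F(s)=\int_0^sG'(\tau)^2\,d\tau.$$
With $k=m^2/(2m-1)$, we have $F(s)=ks^{2m-1}$ for $s\le1$ and $F(s)=s+k-1$ for $s\ge1$. In both ranges,
$$(1+s)F(s)\le G(s)^2+2k\,G(s)^\beta.$$
Test (12) with $F(w_j)$ and write $G_j=G(w_j)$. By (11) and Hölder's inequality,
$$\|\nabla G_j\|_2^2\le\int WG_j^2+2k\int WG_j^\beta\le\theta\|\nabla G_j\|_2^2+2k\|W\|_p\|G_j\|_{2^*}^\beta.$$
Since $\beta<2$, inequality (1) now bounds $\|G_j\|_{2^*}$ independently of $j$.

By Harnack's inequality, $h_j(o)$ is therefore bounded, and we can take the limit in (i) without normalizing. Then $h\ge1$, and $G(h-1)\in L^{2^*}$ by Fatou's lemma. So $\{|\psi|>\sigma\}$ has finite volume for every $\sigma>0$. Because $\psi$ is Lipschitz, this set contains a ball of fixed radius about each point of $\{|\psi|\ge2\sigma\}$. By (7), the latter set is bounded. ∎

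## 5. Proof of Theorems A and B

### Theorem B, and hence existence and (a)

If $M$ is compact, taking $\phi=1$ in (3) shows that $g$ is flat. Otherwise, apply Lemma 3(i) with $W=9n|\mathrm{Rm}_g|$, and let $f$ be the heat flow of $\psi$. Proposition 2 gives $u\le1/(4t)$ for as long as the flow exists. So the flow exists for all time. ∎

From now on assume (1) and (2). By (1), $M$ is noncompact.

### Part (b)

Add a small positive smooth function to $9n|\mathrm{Rm}_g|$ to obtain a bounded function $V>0$ with $C_g\|V\|_{n/2}<1$. Fix $\varepsilon\in(0,1)$. Choose $\chi\in C_c^\infty(M;[0,1])$ equal to $1$ on so large a set that
$$W_1=\chi V,\qquad W_2=\chi V+\varepsilon^{-1}(1-\chi)V$$
both satisfy $C_g\|W_i\|_{n/2}<1$. Lemma 3 gives $\psi_i$ with $P[\psi_i]=W_i$, and with $\psi_1\to0$ at infinity. Let $f_i$ be the heat flow of $\psi_i$, and put $f=(1-\varepsilon)f_1+\varepsilon f_2$.

The map $f\mapsto P[f]$ is concave, so at $t=0$,
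$$P[f]\ge(1-\varepsilon)W_1+\varepsilon W_2=V,\qquad P[f_2]=W_2\ge V.$$
Thus Proposition 2 applies to both $f$ and $f_2$, and
$$9nu\le\partial_tf\le(1-\varepsilon)\,\partial_tf_1+\frac{9n\varepsilon}{4t}.$$
Integrating gives, for $0<s<t$,
$$\int_s^tu(x,\tau)\,d\tau\le\|f_1(s)\|_\infty+\|f_1(t)\|_\infty+\varepsilon\log(t/s). \tag{13}$$

Next we show that $\|f_1(t)\|_\infty\to0$. Let $\sigma>0$. Since $W_2>0$ and $\psi_1\to0$ at infinity, there is $C_\sigma>0$ with
$$|f_1|\le\sigma+C_\sigma P[f_2]$$
at $t=0$. Since $\Box P[f_2]\ge0$, this inequality persists by Lemma 1(i). As $P[f_2]\le9n/(4t)$ and $\sigma$ is arbitrary, the claim follows.

Because $\varepsilon$ is arbitrary, (13) now gives
$$I(t):=\sup_x\int_t^{2t}u(x,\tau)\,d\tau\longrightarrow0.$$
By (4) and the evolution equation of $\mathrm{Rm}$, we have $|\partial_tu|\le C(|\nabla^2\mathrm{Rm}|+u^2)\le Ct^{-2}$ for almost every $t$. Integrating $u$ over $[t,(1+\lambda)t]$, with $0<\lambda<1$, therefore yields
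$$\lambda t\,u(x,t)\le I(t)+C\lambda^2.$$
So $\limsup_{t\to\infty}t\sup_Mu\le C\lambda$ for every such $\lambda$. ∎

### Part (c)

Apply Lemma 3(ii) with $W=9n|\mathrm{Rm}_g|$. Then $\psi$ is bounded, and integrating $9nu\le\partial_tf$ gives
$$9n\int_0^\infty u(x,t)\,dt\le2\sup|\psi|\quad\text{for every }x\in M.$$
Hence $g(t)$ converges pointwise to a limit $g(\infty)$. By (6), all these metrics are uniformly equivalent to $g$.

To see that the convergence is smooth, work on a compact subset of a coordinate chart, with $t\ge1$. The time derivative of the Christoffel symbols is a tensor $N=\partial_t\Gamma=g^{-1}*\nabla\mathrm{Ric}$. By (4), $|\nabla^jN|\le C_jt^{-3/2}$ for all $j\ge0$. The coordinate derivative $\partial^kN$ is a sum of products of one factor $\nabla^jN$ with factors $\partial^i\Gamma$, $i<k$. By induction on $k$, we get $|\partial_t\partial^k\Gamma|\le Ct^{-3/2}$, and so $\partial^k\Gamma$ is bounded. Since $\partial g(t)=\Gamma*g(t)$, all coordinate derivatives of $g(t)$ are bounded. By Arzelà–Ascoli, $g(t)\to g(\infty)$ locally smoothly.

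The limit is flat by (a). Being uniformly equivalent to $g$, it is complete, and it has Euclidean volume growth by (7).

Write $(M,g(\infty))=\mathbb R^n/\Pi$, where $\Pi$ acts freely by isometries. If $\Pi$ has at least $\ell$ elements, lifting a ball to $\mathbb R^n$ gives $\ell\,\mathrm{Vol}\,B(o,r)\le\omega_n(r+D)^n$. Here $\omega_n$ is the volume of the Euclidean unit ball and $D$ is independent of $r$. Euclidean volume growth thus forces $\Pi$ to be finite. A finite group of isometries fixes the barycenter of an orbit, so $\Pi$ is trivial. ∎

This completes the proof of Theorem A.

## 6. The diffeomorphism type without the $L^p$ assumption

**Corollary** (Huang–Peng [11], here with the threshold (2)). *Under the hypotheses of Theorem A, $M$ is diffeomorphic to $\mathbb R^n$, with no $L^p$ assumption.*

*Proof.* As in [11], we exhaust $M$ by geodesic balls of $g(t)$. In (13), $f_1$ is bounded and $\varepsilon$ is arbitrary, so $\Lambda=\Lambda(t)=t^{o(1)}$. By (6) and (7),
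$$\mathrm{Vol}_{g(t)}B_{g(t)}(o,\sqrt t)\ge c\Lambda^{-2n}t^{n/2}.$$
By Cheeger–Gromov–Taylor [7, Theorem 4.7], a complete metric with $|\mathrm{sec}|\le1/(4r^2)$ satisfies $\mathrm{inj}(o)\ge c(n)\,r^{1-n}\,\mathrm{Vol}\,B(o,r)$. With (a), this gives $\mathrm{inj}_{g(t)}(o)\ge c'\Lambda^{-2n}\sqrt t$.

The $g(t)$-ball of this radius is diffeomorphic to $\mathbb R^n$. It contains $B_g(o,c'\Lambda^{-2n-1}\sqrt t)$, whose radius tends to infinity. So every compact subset of $M$ lies in an open set diffeomorphic to $\mathbb R^n$. By the Brown–Stallings lemma [16, Lemma 3], any such manifold is diffeomorphic to $\mathbb R^n$. ∎

## Appendix: proof of Lemma 1

This is the usual weighted energy argument, as in the maximum principle of Karp and Li. Suppose that a function or tensor $S$ satisfies, weakly,
$$\Box|S|^2\le-2|\nabla S|^2+C|S|^2. \tag{14}$$
Multiply by $\eta^2$, where $\eta$ is Lipschitz, compactly supported and independent of time. Integrate by parts, using Young's inequality and $\partial_t\,dV=-R\,dV$, to get
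$$\int\eta^2|S|^2\,dV\,\Big|_0^t+\int_0^t\!\!\int\eta^2|\nabla S|^2\le C\int_0^t\!\!\int(\eta^2+|\nabla\eta|^2)|S|^2.$$
Take $\eta=(e^{-ad/2}-\sigma)_+$. The metrics $g(t)$ are uniformly equivalent on $[0,T]$, so $|\nabla\eta|^2\le Ce^{-ad}$. Let $\sigma\downarrow0$ and write $E(t)=\int|S|^2e^{-ad}\,dV_t$. Then
$$E(t)+\int_0^t\!\!\int|\nabla S|^2e^{-ad}\le E(0)+C\int_0^tE. \tag{15}$$

(i) The function $S=v_+$ satisfies (14), with $E(0)=0$. For large $a$, $E$ is integrable by tameness. Gronwall's inequality gives $E\equiv0$.

(ii) Exhaust $M$ by smooth precompact domains $\Omega_j$. Choose $\chi_j\in C_c^\infty(\Omega_j;[0,1])$ equal to $1$ on $\Omega_{j-1}$. Solve the heat equation on $\Omega_j$ with zero boundary values and initial value $\chi_j\psi$. These solutions satisfy (15) on $\Omega_j$, since the boundary terms vanish.

As $\psi$ grows at most linearly, $E(0)$ is bounded independently of $j$ once $a$ is large. By Gronwall's inequality, so is $E(t)$. Local parabolic estimates give a subsequence converging to a tame solution $f$ with the stated regularity.

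Applying (15) to $S=f$ shows that $\nabla f$ is tame. By (8), we may then apply it to $S=\nabla f$, which shows that $\nabla^2f$ is tame. Finally, (8) and Kato's inequality give $\Box|\nabla f|\le0$ weakly, so $|\nabla f|\le\sup|\nabla\psi|$ by (i). ∎
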